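# Linear-Time Online Algorithm for Detecting Repetitions over an Ordered Alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of reporting the first square, or the first repetition of a fixed exponent $e>1$, in a string that arrives one letter at a time. When letters can only be compared, the best known bound is $O(n\log\sigma)$ for $n$ letters of which $\sigma$ are distinct. If the last letter may also be deleted, it is $O(n\log m)$ for $n$ operations on a string of maximum length $m$. We give deterministic algorithms that run in $O(n)$ and $O(n\log\min\{\sigma,\log m\})$ time, respectively, and show that both bounds are optimal. On integer alphabets, we obtain linear time even with deletions.

## 1 Introduction

Main and Lorentz [16] studied the problem of testing whether a string contains a *square*, that is, a nonempty substring $xx$. They showed that $\Theta(n\log n)$ time is necessary and sufficient when letters can only be tested for equality. Crochemore [3] obtained $O(n\log\sigma)$ time on ordered alphabets, and Breslauer [2] asked whether an order permits linear time. Kosolobov [13] proved that $O(n)$ comparisons suffice, and Ellert and Fischer [6] gave a linear-time algorithm. Ellert, Gawrychowski and Gourdel [7] then showed that the complexity with equality tests is $\Theta(n\log\sigma)$. All these results are offline.

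In the *online* problem, a square must be reported as soon as its last letter is read. Leung, Peng and Ting [15] solved it in $O(n\log^2 n)$ time, and Jansson and Peng [11] in $O(n\log n)$ time. Hong and Chen [10] achieved $O(n\log\sigma)$ time on ordered alphabets, and Kosolobov [14] gave a simpler algorithm with that bound for every rational exponent $e>1$. He also considered *backtracking*, which deletes the last letter and is needed for generating square-free strings [9, 21]. His algorithm for that variant takes $O(n\log m)$ time. To our knowledge, this is the best bound even for a constant alphabet.

Two questions remain: whether linear time is possible online, and what backtracking costs. This paper answers both for every fixed rational $e>1$ (Table 1).

*Table 1: Deterministic time complexity of online repetition detection*

| Algorithms | Ordered alphabet | Ordered, backtracking | Integer, backtracking |
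|---|---|---|---|
| Leung et al. [15] (squares) | $O(n\log^2 n)$ | – | – |
| Jansson & Peng [11] (squares) | $O(n\log n)$ | – | – |
| Hong & Chen [10] | $O(n\log\sigma)$ | – | – |
| Kosolobov [14] | $O(n\log\sigma)$ | $O(n\log m)$ | $O(n\log m)$ |
| Proposed | $\Theta(n)$ | $\Theta(n\log\min\{\sigma,\log m\})$ | $\Theta(n)$ |

A related algorithm is that of Narisada, Hendrian, Yoshinaka and Shinohara [17], which infers a path graph from a walk by contracting substrings $xx^{\mathrm R}x$ online. Logarithmically many palindromes can grow at once in their working string, so exact radii are too expensive to maintain. They instead keep possibly wrong values, copied from an earlier part of the string, that are accurate enough to detect the next contraction. This works because the working string is irreducible except possibly at its last letter.

Our treatment of periods resembles their treatment of radii. For a candidate period we store an optimistic guess of the time at which it completes a repetition, and a copy of the letters that would have to arrive just before that time. The guess is verified late and in bulk. Irreducibility bounds both the number of guesses and the cost of verifying them.

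The mirror arguments of [17] do not apply to periods, so we need several other known ideas. Periods are grouped by magnitude as in [14]. Positions are sampled at local minima, as in content-dependent chunking [1] and synchronizing sets [12]. Very short periods are handled by a precomputed decision tree, as in [19]. We bound its depth using difference covers and the transitivity of equality, following [7, 8, 13]. The tree makes the constants large, and we do not claim that the algorithm is practical.

## 2 Preliminaries

We write $[i:j]$ for the set of integers from $i$ to $j$, and $w[i:j]$ for the corresponding substring of $w$. By $\log x$ we mean $\max\{1,\log_2x\}$. The model is the word RAM. Letters of an *ordered alphabet* are accessed only by three-way comparisons of unit cost. Letters of an *integer alphabet* are machine words.

For $x\le0$, we let $w[x]$ be a dummy letter. Dummy letters increase strictly with $x$ and are smaller than all real letters.

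We use the following known results, all deterministic and worst-case.

- **(F1)** The *prefix table* of a string $x$ lists the length of the longest common prefix of $x$ with each of its suffixes. It can be computed in $O(|x|)$ time [16]. This also gives linear-time pattern matching.
- **(F2)** The Lyndon factorization of $x$ can be computed in $O(|x|)$ time [5]. Its factors start exactly at the suffixes that are smaller than all longer suffixes. Hence the last factor start not exceeding $|x|-t+1$ gives a smallest substring of length $t$.
- **(F3)** A set of $M$ strings of length $t$ over an ordered alphabet can be kept in $O(Mt)$ space, with search and insertion in $O(t+\log M)$ time [22].
- **(F4)** A set of machine words, of size polynomial in the word length, can be kept in linear space with insertion, rank and search in $O(1)$ time [18].

### Online repetition detection

Fix a rational $e>1$ and an integer $K$ with $1/K\le e-1\le K$. All hidden constants depend only on $e$. Let $\lambda(p)=\lceil(e-1)p\rceil$, so that
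$$p/K\le\lambda(p)\le Kp .$$

An integer $p\ge1$ *matches at* $x$ if $w[x]=w[x-p]$. It *matches on* an interval if it matches at every position of the interval. A *repetition of period $p$ ends at $d$* if $p$ matches on $[d-\lambda(p)+1:d]$. The repetition itself is the substring of length $p+\lambda(p)=\lceil ep\rceil$ ending at $d$. It contains no dummy letter.

Borrowing the terms of [17], we call $w$ *irreducible* if it contains no repetition, and *pp-irreducible* if $w[1:|w|-1]$ is irreducible.

**Observation 1.** *If a string of length $\ell$ occurs in an irreducible string at two positions $\delta>0$ apart, then $\delta>\ell/K$.*

Indeed, $\delta$ matches on $\ell$ consecutive positions, so $\ell<\lambda(\delta)\le K\delta$.

The problem is to maintain an initially empty string $w$ under two operations: *read* appends a letter, and *backtrack* deletes the last letter. After each operation we must tell whether $w$ is irreducible. When it becomes reducible, we also report the period of a repetition. We denote by $n$ the number of operations, by $m$ the maximum length of $w$, and by $\sigma$ the maximum number of distinct letters in $w$.

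Letters appended to a reducible string need only be counted. We may therefore assume that $w$ is always pp-irreducible.

## 3 Repetition detection algorithm

We ignore backtracking until Section 3.5.

### 3.1 Threats

The following example shows why we cannot keep every promising period up to date.

**Example 1.** Let $e=2$, $z_0=\varepsilon$ and $z_i=z_{i-1}c_iz_{i-1}$ for distinct letters $c_i$. For instance, $z_3=\mathtt{abacaba}$ is irreducible, and each of $\mathtt a$, $\mathtt b$ and $\mathtt c$ completes a square after it. In $z_k$, the period $2^j$ matches at every position $x>2^j$ that is not a multiple of $2^j$. Updating the matched lengths of all these periods at every letter takes $\Theta(|z_k|\log|z_k|)$ time.

We therefore inspect a period only once in a number of steps proportional to its size. For a positive integer $\tau$, called a *level*, and a positive multiple $s$ of $\tau$, the *job* $J(\tau,s)$ is responsible for the pairs $(p,d)$ with
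$$8K\tau\le p<16K\tau,\qquad s+2\tau<d\le s+3\tau .$$
For such a pair we always write $b=d-\lambda(p)$. Since $p,\lambda(p)\ge8\tau$, we have
$$b\le s-5\tau\qquad\text{and}\qquad d-p\le s. \tag{1}$$

**Definition 1.** An *anchor* of $J(\tau,s)$ is a position $a$ with $s-3\tau<a\le s$. A pair $(p,d)$ of the job is a *threat* for $a$ if $p$ matches on $[b+1:a]$ but not at $b$.

A threat is a guess that the match will continue from $a$ to $d$.

**Lemma 1.** *Suppose that $w[1:s]$ is irreducible.*

1. *At most $8K^2$ periods of $J(\tau,s)$ match on any given $\tau$ consecutive positions of $w[1:s]$. In particular, each anchor has at most $8K^2$ threats.*
2. *Let $(p,d)$ be a pair of the job. If $w[1:d]$ is pp-irreducible and a repetition of period $p$ ends at $d$, then $(p,d)$ is a threat for every anchor.*

*Proof.* By Observation 1, two periods that match on the same $\tau$ positions differ by more than $\tau/K$. This gives the first bound. The period of a threat matches on $[a-\tau+1:a]$ by (1), and it determines $b$ and $d$.

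In the second claim, $p$ matches on $[b+1:d]$. If it also matched at $b$, a repetition would end at $d-1$. ∎

### 3.2 Markers and cuts

Finding threats letter by letter costs $\Theta(\tau)$ per job, and thus linear time per level. We want to compare about $t$ letters at once, for a parameter $t$. We cannot afford to name all substrings of that length, so we select a sparse set of positions.

Let $f(x)=w[x:x+t-1]$, and call $W(x)=w[x-2t:x+3t-1]$ the *context* of $x$.

**Definition 2.** A position $x$ is a *marker* if $f(x)\le f(y)$ lexicographically for all $y\in[x-t:x+t]$. Let $\mathit{next}(x)$ be the first marker in $[x+1:x+t]$, or $x+t$ if there is none. Let $\mathit{prev}(x)$ be the last marker in $[x-t:x-1]$, or $x-t$ if there is none. The *cuts* are the positions obtained from $0$ by iterating $\mathit{next}$. The *back-cuts* are those obtained from markers by iterating $\mathit{prev}$ zero or more times.

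Because of the dummy letters, every marker exceeds $t$. Neither iteration jumps over a marker, so every marker is a cut. We use these notions only where the letters defining them have been read.

**Lemma 2.** *The following hold in an irreducible string.*

1. *Any $\ell$ consecutive positions contain $O(1+\ell/t)$ cuts and back-cuts.*
2. *If $W(x)=W(x-p)$, then $x$ is a marker if and only if $x-p$ is. Moreover, $\mathit{next}(x-p)=\mathit{next}(x)-p$ and $\mathit{prev}(x-p)=\mathit{prev}(x)-p$.*
3. *If $W(x)=W(x-p)$ with $p\ge1$, then $[x-p:x-1]$ contains a marker.*
4. *The markers among $t$ consecutive positions can be found in $O(t)$ time.*

*Proof.* (1) Two markers at distance at most $t$ have the same value of $f$. By Observation 1, any two markers are therefore more than $t/K$ apart. In an interval without markers, consecutive cuts are $t$ apart, and so are consecutive back-cuts.

(2) The context $W(x)$ determines which positions of $[x-t:x+t]$ are markers.

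(3) We have $f(y)=f(y-p)$ for all $y\in[x-t:x+t]$. By repeatedly adding or subtracting $p$, every position of $[x-p-t:x+t]$ can be moved into $[x-p:x-1]$ without changing its value of $f$. Hence a position that minimizes $f$ on $[x-p:x-1]$ is a marker.

(4) A marker among the given positions must minimize $f$ on them. We find the minimum by (F2) and its occurrences by (F1). There are at most $K$ occurrences by Observation 1, and we test each by applying (F2) to its neighborhood. ∎

Markers may be absent from long intervals, for instance in an increasing string. The third claim compensates for this: a context cannot repeat inside such an interval.

We keep contexts in the dictionary (F3) and give each distinct context an integer *name*. Once the name of $W(x)$ has been requested, it is stored at $x$. We will request names only at cuts and back-cuts.

### 3.3 Outline of our algorithm

In this subsection and the next, $w$ has length at most $L$, and $t=\lceil\log L\rceil$. We detect the repetitions of period at least $32Kt$. The levels are $\tau=4t,8t,16t,\dots$ up to $L$, so there are at most $t$ levels. Every such repetition has a job responsible for it. A name costs $O(t)$ time at its first request and $O(1)$ time afterwards.

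The work is divided into *rounds*, one for each positive multiple $u$ of $t$. Round $u$ looks only at $w[1:u]$ and will take $O(t)$ time. Its instructions are spread evenly over the reading of $w[u+1],\dots,w[u+t]$. Thus it runs only if $w[1:u]$ is irreducible.

Let $\mu(u)$ be the last marker not exceeding $u-3t$, or $-\infty$ if there is none. For $u\ge3t$, let $y(u)$ be the last cut not exceeding $u-3t$. Then $u-4t<y(u)\le u-3t$.

Consider a threat $(p,d)$ for an anchor $a\le s-3t$. Let $v$ be the multiple of $t$ with
$$v+2t<d\le v+3t .$$
The match from $a$ to $d$ is verified in two parts.

**Up to $v$.** The threat undergoes a *check* for each multiple $u$ of $t$ with $a+3t\le u\le v+t$. Let $y=y(u)$.

- If $\mu(u)>b+2t$, the check is *fast*. It passes if $y-p$ is a cut and $W(y)$ and $W(y-p)$ have the same name.
- Otherwise the check is *slow*. It compares $W(y)$ and $W(y-p)$ letter by letter and passes if they are equal.

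**After $v$.** The *forecast* of the threat is $w[v+1-p:d-p]$, which is known at time $s$ by (1). We insert it into a trie $\mathcal T_v$ shared by all threats with the same $v$. The node where it ends is *flagged* with $p$ once the threat has passed all its checks. Following the input in $\mathcal T_v$ then tests all these forecasts together.

**Algorithm 1: Detector for long periods**

*On reading $w[i]$:*

1. Execute the next $O(1)$ instructions of the current round.
2. For each multiple $v$ of $t$ with $v<i\le v+3t$, follow the edge $w[i]$ in $\mathcal T_v$. Start at the root if $i=v+1$, and abandon $\mathcal T_v$ if the edge is missing. Report a repetition if a flagged node is reached.

*Round $u$:*

3. Find the new markers up to $u-2t$. For the new positions up to $u-3t$, record $\mathit{prev}$, find the cuts and name their contexts. Record $\mu(u)$ and $y(u)$.
4. Perform check $u$ for every threat on the *watch list*, and discard those that fail. If a threat passes its last check, flag its node and remove it from the list.
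5. Push $J(\tau,u)$ onto a stack for every level $\tau$ dividing $u$, largest first. Run steps of the top job, popping finished jobs, until the stack is empty or $Ct$ time has been spent on these steps.

*Job $J(\tau,s)$:*

6. If $\mu(s)>s-3\tau$, the job is *fast*. Let $a=\mu(s)$ and find the threats with $W(a)=W(a-p)$.
7. If $s-17K\tau\le\mu(s)\le s-3\tau$, the job is *slow*. Let $a=s-3t$ and find all threats.
8. If $\mu(s)<s-17K\tau$, stop.
9. For each threat found, insert its forecast and perform its checks in order, until one fails or the check of the current round has passed. In the latter case, put the threat on the watch list.

Here $C$ is a constant fixed in Lemma 5. A job is divided into steps of $O(t)$ time and is suspended only between steps. A dictionary operation is one step, and so is a trie insertion. A check and the subsequent move to the watch list also form one step.

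The children of a trie node are kept in a sorted array. Tables indexed by positions are initialized lazily in the standard way, so starting the algorithm takes $O(1)$ time.

### 3.4 Correctness and complexity of the algorithm

**Lemma 3 (checks).** *If a threat passes check $u$, then $p$ matches on $[u-5t:u-t]$. Conversely, if $p$ matches on $[b+1:u]$, then the threat passes check $u$.*

*Proof.* Let $y=y(u)$. The positions of $W(y)$ include $[u-5t:u-t]$ and are included in $[u-6t+1:u]$. Passing implies $W(y)=W(y-p)$, which gives the first claim.

For the converse, (1) gives $u\ge a+3t>b+6t$, so $W(y)=W(y-p)$. It remains to show that $y-p$ is a cut when the check is fast. In that case $\mu(u)-2t>b$, so $W(x)=W(x-p)$ for every $x\in[\mu(u):y]$. By Lemma 2(2), $\mu(u)-p$ is a marker and hence a cut. Iterating $\mathit{next}$ from $\mu(u)$ reaches $y$, so iterating it from $\mu(u)-p$ reaches $y-p$. ∎

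**Lemma 4 (jobs).** *Each trie holds $O(t)$ forecasts. A slow job takes $O(\tau)$ time. A fast job takes $O(\tau/t+t)$ time, apart from first requests for names at back-cuts in $[s-35K^2\tau:s]$.*

*Proof.* The interval $[v+2t+1:v+3t]$ meets the range of $d$ of at most one job per level. By Lemma 1, $\mathcal T_v$ holds $O(t)$ forecasts, each of length at most $3t$. The numbers of children along a path of $\mathcal T_v$ sum to at most its length plus the number of leaves, which is $O(t)$. An insertion adds a child to at most one existing node. Hence it takes $O(t)$ time.

A threat has $O(\tau/t)$ checks, which take $O(\tau)$ time in any case. In a fast job, $\mu(u)\ge a>b+2t$ for every check $u$. All its checks are then fast and take $O(\tau/t)$ time in total.

It remains to find the threats. For a period $p$, let $b_p$ be the last position not exceeding $a$ at which $p$ does not match. The only possible threat with period $p$ is $(p,b_p+\lambda(p))$. Irreducibility gives $a-b_p<\lambda(p)$, and we have $p+\lambda(p)<32K^2\tau$. So a slow job reads all $b_p$ off the prefix table of the reversal of $w[a-32K^2\tau:a]$.

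A fast job lets $x_0=a$ and $x_{j+1}=\mathit{prev}(x_j)$. It lists the names of $W(x_0),W(x_1),\dots$ as long as $x_j>\max\{0,a-32K^2\tau\}$, and computes the prefix table of this list. The list has length $O(\tau/t)$ by Lemma 2(1).

Suppose that $W(a)=W(a-p)$ for a period $p$ of the job. Then $a-p$ is a marker, so $a-p=x_i$ for some $i$. Let $k\ge1$ be least with $W(x_k)\ne W(x_k-p)$. By Lemma 2(2), $x_{i+j}=x_j-p$ for all $j\le k$. Consecutive contexts overlap, so $p$ matches on $[x_{k-1}-2t:a+3t-1]$. This interval contains $x_k$. It follows that $x_{i+k}>0$ and, by irreducibility, that $x_{i+k}>a-\lambda(p)-p$. Thus $x_{i+k}$ is in the list, and $k$ is the entry of the prefix table at $i$. Moreover,
$$x_k-2t\le b_p<x_k-t .$$

The periods with $W(a)=W(a-p)$ are therefore given by the positive entries of the table. If $p$ yields a threat, then $b_p<a-2\tau$ by (1), and so $x_k\le a-\tau$. We discard the periods that violate this inequality. The remaining ones match on $[a-\tau:a]$, so there are $O(1)$ of them by Lemma 1. For each we locate $b_p$ by $O(t)$ letter comparisons. ∎

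A slow job saves nothing over the naive method. However, it occurs only near the beginning of a long interval without markers, and that interval pays for it.

**Lemma 5 (schedule).** *For a sufficiently large constant $C$, every job $J(\tau,s)$ is finished by the end of round $s+\tau-t$.*

*Proof.* Suppose not. Each of the rounds $s,s+t,\dots,s+\tau-t$ then spends at least $Ct$ time on $J(\tau,s)$ and on jobs above it in the stack, which is at least $C\tau$ in total. Since $\tau$ divides $s$, all these jobs are of the form $J(\tau',s')$ with $\tau'\le\tau$ and $s\le s'<s+\tau$. It suffices to bound their total cost by $O(\tau)$, independently of $C$.

There are $\tau/\tau'$ such jobs of level $\tau'$, and there are at most $t$ levels. Apart from first requests for names, the jobs that are not slow cost
$$\sum_{\tau'}\frac{\tau}{\tau'}\cdot O\!\left(\frac{\tau'}{t}+t\right)=O(\tau).$$
The requests concern back-cuts in an interval of length $O(\tau)$. There are $O(\tau/t)$ of these by Lemma 2(1), so the first requests cost $O(\tau)$.

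Assign each slow job $J(\tau',s')$ to the marker $x=\mu(s')$. Since $x<s'\le x+17K\tau'$, a marker receives at most $17K$ jobs of each level. Its jobs therefore cost $O(\tau_x)$, where $\tau_x$ is the largest of their levels. For a job of that level we have $x+2\tau_x\le s'-3t$, so $[x+1:x+2\tau_x]$ contains no marker. These intervals are thus disjoint for different $x$, and they lie in $[s-17K\tau:s+\tau]$. Hence $\sum_x\tau_x=O(\tau)$. ∎

**Lemma 6 (rounds).** *Every round takes $O(t)$ time.*

*Proof.* Line 3 takes $O(t)$ time by Lemma 2, since there are $O(1)$ new cuts. Line 5 takes $O(t)$ time by construction.

A threat of $J(\tau,s)$ is on the watch list in round $u$ only if $s\le u<s+3\tau$. The list thus has $O(1)$ threats per level, and the fast checks of Line 4 take $O(t)$ time.

Consider a threat whose check in Line 4 is slow. Then $\mu(u)\le b+2t\le u-4\tau$ by (1). The threat has passed check $u-t$, so $W(y)=W(y-p)$ for $y=y(u-t)>u-5t$. By Lemma 2(3), $\mu(u)\ge y-p$. Together,
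$$4\tau\le u-\mu(u)<p+5t<18K\tau .$$
For a given $u$, only $O(1)$ levels satisfy these inequalities. So the round has $O(1)$ slow checks in Line 4. ∎

**Proposition 1.** *Let $w$ be pp-irreducible and of length at most $L$. Algorithm 1 reports only true repetitions, and it reports one if $w$ ends with a repetition of period at least $32K\lceil\log L\rceil$. It takes $O(|w|)$ time in total, $O(\log\min\{\sigma,\log L\})$ time per letter, and $O(L)$ space. On an integer alphabet, it can be implemented in $O(1)$ time per letter.*

*Proof.* Suppose that a node flagged for a threat $(p,d)$ is reached. Its depth is $d-v$, so the current position is $d$. The period $p$ matches on $[b+1:a]$ by definition, on $[a+1:v]$ by Lemma 3, and on $[v+1:d]$ by the forecast. Hence a repetition ends at $d$.

Conversely, let a repetition of period $p\ge32Kt$ end at $d=|w|$, and let $J(\tau,s)$ be responsible for $(p,d)$. By (1), $W(x)=W(x-p)$ for all $x\in[s-3\tau:s-3t]$. Lemma 2(3) with $x=s-3t$ gives $\mu(s)\ge s-17K\tau$, so the job does not stop at Line 8. By Lemma 1, it finds $(p,d)$, whether it is fast or slow.

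We have $v\ge d-3t>s+\tau$. By Lemma 5, the forecast is inserted before $w[v+1]$ is read. By Lemma 3, the threat passes all its checks. The last check belongs to round $v+t$, which ends with the letter $w[v+2t]$. The node is therefore flagged before $w[d]$ arrives, and a repetition is reported.

By Lemma 6, each letter costs $O(1)$ time plus at most three trie moves. A node has $O(\min\{\sigma,t\})$ children, among which we use binary search. The numbers of children along a path sum to $O(t)$, so all moves in one trie take $O(t)$ time. At most $|w|/t$ nonempty tries are entered, which gives the total bound. On an integer alphabet we store the children by (F4).

The dictionary and the tries hold $O(1+L/t)$ strings of length $O(t)$. By Lemma 5, each level $\tau$ has at most one unfinished job, which needs $O(\tau)$ space. ∎

### 3.5 Short periods and backtracking

For very short strings it is enough to count comparisons. A *strategy* is an online detection algorithm that stops at the first repetition and may spend polynomial time between comparisons.

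**Lemma 7.** *For strings of length at most $L$, there is a strategy A that makes $O(L)$ comparisons in total, and a strategy B that makes $O(\log\min\{\sigma,L\})$ comparisons per letter.*

*Proof.* Strategy B locates each new letter by binary search among the distinct letters read so far. It then knows all equalities between positions.

Strategy A never compares two positions whose equality follows by transitivity from earlier answers. Thus at most $L-1$ of its comparisons answer "equal". Call it a *scan* to compare two substrings letter by letter, in either direction, up to the first difference. A scan makes at most one comparison that does not answer "equal", so it suffices to use $O(L)$ scans.

Each period $p<8K$ is tested by one scan after every letter. For the other periods we use the levels $\tau=1,2,4,\dots$. As soon as $w[1:s]$ is known to be irreducible, we find the threats of $J(\tau,s)$ for the anchor $s$, as follows.

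Let $r=\lceil\sqrt\tau\rceil$. Sample the positions $s-i$ for $0\le i<r$, and the positions $s-jr$ for $0\le jr<17K\tau$. Sort the substrings of length $\tau$ that end at these $O(r)$ positions, and group the equal ones. This takes $O(r\log r)$ scans.

For a period $p$ of the job, let $i=(-p)\bmod r$. Both $s-i$ and $s-i-p$ are sampled. If $p$ yields a threat, their substrings are equal by (1). By Lemma 1, this equality holds for $O(1)$ periods for each $i$, and so for $O(r)$ periods in all. For each of these, one backward scan from $s$ decides whether it yields a threat $(p,d)$. One more scan at time $d$ decides whether the repetition is completed.

By Lemma 1, the first repetition is not missed. The jobs use $\sum_\tau(L/\tau)\cdot O(\sqrt\tau\log\tau)=O(L)$ scans. ∎

**Theorem 1.** *For every fixed rational $e>1$, online repetition detection can be solved deterministically in $O(m)$ space and*

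1. *$O(n)$ time on an ordered alphabet without backtracking,*
2. *$O(n\log\min\{\sigma,\log m\})$ time on an ordered alphabet with backtracking,*
3. *$O(n)$ time on an integer alphabet with backtracking.*

*If $m$ is known in advance, then after $o(m)$ preprocessing time every single operation takes $O(\log\min\{\sigma,\log m\})$ time in case 2 and $O(1)$ time in case 3.*

*Proof.* Assume first that an upper bound $N$ on the length is known. Let $L_1=N$, and for $j=1,2$ let
$$H_j=32K(K+1)\lceil\log L_j\rceil,\qquad L_{j+1}=2H_j .$$
A repetition whose period is too short for Proposition 1 with $L=L_j$ has length at most $H_j$. If we open a window of length $L_{j+1}$ every $H_j$ letters, it lies inside a window, and at most two windows are open at a time.

We run Algorithm 1 on the whole string with $L=L_1$, and on each window of length $L_2$ with $L=L_2$. On each window of length $L_3=O(\log\log N)$ we run a strategy of Lemma 7. Every report is then true, and the first repetition is reported on time.

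To remove the computation between the comparisons of the strategy, we tabulate it. Every string of length $L_3$ is order-isomorphic to a string over $[1:L_3]$. We run the strategy on all of these and merge the transcripts into a decision tree. Each node either names two positions to compare or gives the answer for the current letter. This takes $L_3^{L_3+O(1)}=o(N)$ time. Afterwards the strategy costs $O(1)$ time per comparison and per letter.

With strategy A, the total time is $O(N)$. With strategy B, each letter takes $O(\log\min\{\sigma,\log N\})$ time. On an integer alphabet, we replace the binary search of strategy B by (F4). The tree then branches directly on the rank of the new letter and on whether it has occurred in the window, so each letter takes $O(1)$ time.

In the last two variants, a read changes $O(1)$ memory cells, because searches only move a constant number of pointers. We save the old contents of these cells on a stack. A backtrack restores them in $O(1)$ time and returns the algorithm to exactly its earlier state. Our bounds per letter hold in the worst case, so they remain valid.

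If no bound is known, we start with a constant $N$. Whenever the length would exceed $N$, we double $N$, rebuild the tree and read $w$ again. The values of $N$ sum to $O(m)$, and $m\le n$. ∎

Theorem 1 yields the counterpart for squares of the reduction in [17]. This rewriting process is also the one used to generate square-free strings in [9].

**Corollary 1.** *Let $T$ be a string over an integer alphabet. Reading $T$ from left to right, and replacing a suffix $xx$ by $x$ whenever one appears, takes $O(|T|)$ time.*

*Proof.* Each letter is read once and deleted at most once. ∎

## 4 Lower bound

This section shows that the second bound of Theorem 1 cannot be improved, even with amortization. We first extend Example 1 to every exponent.

**Lemma 8.** *For every $k$, there are an irreducible string $z_k$ of length $2^{O(k)}$ over $O(k)$ letters, and distinct letters $c_1,\dots,c_k$, such that every $z_kc_i$ is reducible.*

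*Proof.* Let $z_0=\varepsilon$. Given $z=z_{k-1}$ and a new letter $c=c_k$, we construct an irreducible string $z_k$ with suffix $z$ such that $z_kc$ is a repetition. It will have length $O(|z|+1)$ and use $O(1)$ new letters.

Suppose $e\ge2$. Let $p=|z|+1$, and let $z_k$ be the suffix of length $p+\lambda(p)-1$ of a high power of $cz$. A repetition in $z_k$ that avoids $c$ would lie in $z$. A repetition of period $q$ that contains $c$ has two occurrences of $c$ at distance $q$. Then $p$ divides $q$, and the repetition is longer than $z_k$.

Suppose $e<2$. The function $\lambda$ takes every positive integer value, so choose $p$ with $\lambda(p)=|z|+1$. Let $z_k=zcyz$, where $y$ is an irreducible string of length $p-|z|-1$ over $O(1)$ new letters. Such a string exists by Dejean's theorem [4, 20]: over $j\ge5$ letters, some infinite string has no substring of exponent greater than $j/(j-1)$.

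A repetition of period $q$ in $z_k$ gives two occurrences, $q$ apart, of a string of length $\ell=\lambda(q)$. That string contains neither $c$ nor the boundary between $y$ and $z$, since each is unique. As $y$ and $z$ are irreducible and share no letter, the two occurrences lie in different copies of $z$. Thus $\ell\le|z|$ and $q\ge\ell+|y|+1$. This gives $\ell/q\le|z|/p<e-1$, a contradiction. ∎

**Theorem 2.** *Let $n\ge2m$, and let $\min\{\sigma,\log m\}$ be sufficiently large. On an ordered alphabet, every deterministic algorithm with backtracking makes $\Omega(n\log\min\{\sigma,\log m\})$ comparisons in the worst case. With equality tests only, it makes $\Omega(n\min\{\sigma,\log m\})$ tests.*

*Proof.* Choose $k=\Theta(\min\{\sigma,\log m\})$ such that $|z_k|<m$ and the letters of $z_k$, together with $k$ new letters $g_1,\dots,g_k$, number at most $\sigma$. Order the alphabet so that $c_1<g_1<\dots<c_k<g_k$. Every $z_kc_i$ is reducible, and every $z_kg_i$ is irreducible. We read $z_k$, and then $\Omega(n)$ times we read one of these $2k$ letters and backtrack.

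Fix all operations before one such read. The comparisons involving the new letter form a ternary decision tree, in which the letters reaching any one leaf form an interval. The correct answers alternate along the $2k$ letters, so these letters reach distinct leaves. One of them forces at least $\log_3(2k)$ comparisons, and we choose it.

With equality tests only, we always read $g_1$. If the algorithm did not test it against any copy of some $c_i$, it would give the same answer on $c_i$. Hence it makes at least $k$ tests. ∎

**Corollary 2.** *Under the assumptions of Theorem 2, online repetition detection with backtracking takes $\Theta(n\log\min\{\sigma,\log m\})$ time on an ordered alphabet, and $\Theta(n\min\{\sigma,\log m\})$ time with equality tests only.*

*Proof.* Only the last upper bound remains. If $\sigma\ge\log m$, use Kosolobov's $O(n\log m)$-time algorithm [14], which needs only equality tests. Otherwise, keep the distinct letters of $w$ in order of first occurrence. Replace each new letter by its index in this list in $O(\sigma)$ time, and apply the third case of Theorem 1. ∎

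## References

[1] N. Bjørner, A. Blass, Y. Gurevich, Content-dependent chunking for differential compression, the local maximum approach, J. Comput. Syst. Sci. 76 (2010).

[2] D. Breslauer, Efficient String Algorithmics, Ph.D. thesis, Columbia University, 1992.

[3] M. Crochemore, Transducers and repetitions, Theor. Comput. Sci. 45 (1986).

[4] J. Currie, N. Rampersad, A proof of Dejean's conjecture, Math. Comp. 80 (2011).

[5] J.-P. Duval, Factorizing words over an ordered alphabet, J. Algorithms 4 (1983).

[6] J. Ellert, J. Fischer, Linear time runs over general ordered alphabets, in: ICALP, 2021.

[7] J. Ellert, P. Gawrychowski, G. Gourdel, Optimal square detection over general alphabets, in: SODA, 2023.

[8] P. Gawrychowski, T. Kociumaka, W. Rytter, T. Waleń, Faster longest common extension queries in strings over general alphabets, in: CPM, 2016.

[9] J. Grytczuk, J. Kozik, P. Micek, New approach to nonrepetitive sequences, Random Struct. Algorithms 42 (2013).

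[10] J.-J. Hong, G.-H. Chen, Efficient on-line repetition detection, Theor. Comput. Sci. 407 (2008).

[11] J. Jansson, Z. Peng, Online and dynamic recognition of squarefree strings, Int. J. Found. Comput. Sci. 18 (2007).

[12] D. Kempa, T. Kociumaka, String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure, in: STOC, 2019.

[13] D. Kosolobov, Lempel-Ziv factorization may be harder than computing all runs, in: STACS, 2015.

[14] D. Kosolobov, Online detection of repetitions with backtracking, in: CPM, 2015.

[15] H.-F. Leung, Z. Peng, H.-F. Ting, An efficient algorithm for online square detection, Theor. Comput. Sci. 363 (2006).

[16] M. G. Main, R. J. Lorentz, An O(n log n) algorithm for finding all repetitions in a string, J. Algorithms 5 (1984).

[17] S. Narisada, D. Hendrian, R. Yoshinaka, A. Shinohara, Linear-time online algorithm for inferring the shortest path from a walk, arXiv:1806.09806, 2018.

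[18] M. Pătraşcu, M. Thorup, Dynamic integer sets with optimal rank, select, and predecessor search, in: FOCS, 2014.

[19] S. Pettie, V. Ramachandran, An optimal minimum spanning tree algorithm, J. ACM 49 (2002).

[20] M. Rao, Last cases of Dejean's conjecture, Theor. Comput. Sci. 412 (2011).

[21] A. M. Shur, Generating square-free words efficiently, Theor. Comput. Sci. 601 (2015).

[22] V. K. Vaishnavi, Multidimensional height-balanced trees, IEEE Trans. Comput. 33 (1984).
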